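\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{On moving an obstacle so as to increase the Dirichlet heat content: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L. Li showed that the Dirichlet heat content of a ball with a spherical hole increases strictly, at every fixed time, as the hole moves away from the centre. We prove this in about a page, using only the weak and strong maximum principles. The same comparison also yields Li's general theorem on symmetric convex obstacles, including the existence and positivity of the derivative. No heat kernel estimate or shape derivative formula is quoted.

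\medskip
\noindent{\bf Keywords:} Heat content, Dirichlet boundary condition, obstacle placement, reflection, maximum principle

\medskip
\noindent{\bf Mathematics Subject Classifications (2020):} Primary 35K05; Secondary 35B50, 49Q10
\end{abstract}

\section{Introduction}

For a bounded open set $\Omega\subset\mathbb{R}^n$ ($n\geq2$) with smooth boundary, let $u_\Omega$ solve the heat equation in $\Omega\times(0,\infty)$ with initial value $1$ and boundary value $0$. We call $u_\Omega$ the temperature of $\Omega$ and extend it by zero outside $\Omega$. It is continuous on $\mathbb{R}^n\times(0,\infty)$, smooth on $\Omega\times[0,\infty)$, and satisfies $0<u_\Omega\leq1$ in $\Omega$. In terms of the Dirichlet heat kernel, $u_\Omega(x,t)=\int_\Omega p_\Omega(x,y,t)\,dy$. The Dirichlet heat content is
\[
H_\Omega(t)=\int_\Omega u_\Omega(x,t)\,dx\qquad(t>0).
\]

Fix radii $0<r_1<r_2$ and a unit vector $V$, and put
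\[
\mathscr{A}_s=\{x\in\mathbb{R}^n:\ |x|<r_2,\ |x-sV|>r_1\}\qquad(0\leq s<r_2-r_1).
\]
As $s$ grows,
\begin{itemize}
\item the first Dirichlet eigenvalue of $\mathscr{A}_s$ decreases strictly \cite{HKK,Kesavan,RS},
\item the Dirichlet heat trace of $\mathscr{A}_s$ does not decrease, at any fixed time \cite{EH}.
\end{itemize}
Li \cite{Li} found the counterpart for the heat content.

\begin{thm}[Li]\label{main}
If $0\leq s_1<s_2<r_2-r_1$ and $t>0$, then $H_{\mathscr{A}_{s_1}}(t)<H_{\mathscr{A}_{s_2}}(t)$.
\end{thm}

Li deduces this from a more general statement about the derivative of the heat content, which is Theorem \ref{general} below. That proof builds a chain of heat kernel inequalities on a quantitative form of Kac's principle of not feeling the boundary. It then applies Savo's variational formula \cite{Savo} and Friedman's boundary point lemma.

We compare two positions of the obstacle directly, by reflecting in the hyperplane midway between them. If $m\geq0$ is the largest excess of the old temperature over the new one on that hyperplane, the weak maximum principle gives $2m\leq m$ (Lemma \ref{key}). Theorem \ref{main} follows in a few lines, without differentiating in $s$. For Theorem \ref{general} we add a cutoff function and a barrier, using Duhamel's formula and the elliptic Hopf lemma.

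The idea of the comparison comes from polarization. The set $\mathscr{A}_{s_2}$ is a polarization of $\mathscr{A}_{s_1}$, and in this case the inequalities of Lemma \ref{key} are known from the general theory of Brock and Solynin \cite{BrS}. See also Burchard and Schmuckenschl\"ager \cite{BuS}, and Betsakos \cite{Betsakos} for cases of equality. Closest in method is Dareiotis \cite{Dareiotis}, who proves a polarization inequality for exterior problems by the parabolic maximum principle. Anoop and Ashok Kumar \cite{AA} treated translations of an obstacle as polarizations in order to avoid shape derivatives for the first eigenvalue. None of these results is used below. Our contribution is a short direct argument that covers all of Li's setting, where the two domains need not be polarizations of one another, and that also gives the sign of the derivative.

\section{Temperature comparison}\label{comparison}

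Solutions of the heat equation are called caloric. Let $G$ be a bounded open set, and let $w$ be bounded and continuous on $\overline G\times(0,t]$ and caloric in $G$. We use the maximum principles \cite[\S2.3]{Evans} in the following form.
\begin{itemize}
\item \emph{Weak.} If $m\geq0$, $w\leq m$ on $\partial G\times(0,t]$, and $\limsup_{\tau\to0}w(x,\tau)\leq0$ for each $x\in G$, then $w\leq m$ throughout.
\item \emph{Strong.} If $G$ is connected, $w\geq0$, and $w(\cdot,t)$ is positive at some point of $\overline G$, then $w(\cdot,t)>0$ in $G$.
\end{itemize}
The weak principle needs no continuity at $\partial G\times\{0\}$. Indeed, for $m'>m$ the function $g=(w-m')_+$ vanishes near $\partial G$, so $\frac{d}{d\tau}\int_Gg^2=-2\int_G|\nabla g|^2\leq0$, while $\int_Gg^2\to0$ as $\tau\to0$ by dominated convergence.

Take $V=(0,\dots,0,1)$. A star denotes reflection in $\{x_n=0\}$, and $f^*(x,\tau)=f(x^*,\tau)$. Let $\Theta$ be a bounded connected open set with smooth boundary, and let $P$ be a connected component of $\Theta\cap\{x_n>0\}$ such that $P^*\subset\Theta$. Put
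\[
I=\Theta\cap\partial P,\qquad S=P\cup I\cup P^*.
\]
Since $P$ is a component, each point of $I$ lies on $\{x_n=0\}$ and is the centre of a ball whose upper half is in $P$. Hence $S$ is a symmetric open subset of $\Theta$, and
\begin{equation}\label{wall}
\partial S\cap\{x_n\geq0\}\subset\partial\Theta.
\end{equation}

The obstacle is a convex body $K=K^*\subset S$ with smooth boundary. Write
\[
K_\epsilon=K+\epsilon V,\qquad\Omega_\epsilon=\Theta\setminus K_\epsilon,\qquad u_\epsilon=u_{\Omega_\epsilon}.
\]
Then $K_\epsilon^*=K_{-\epsilon}$. Every chord of $K$ parallel to $V$ is centred on $\{x_n=0\}$, so
\begin{equation}\label{chord}
K_\epsilon\cap\{x_n<0\}\subset K_{-\epsilon}\qquad(\epsilon>0).
\end{equation}

\begin{lem}\label{key}
Let $\epsilon>0$ satisfy $K_\epsilon\subset S$, and put $u=u_{-\epsilon}$, $v=u_\epsilon$. At all positive times,
\[
u\leq v\ \text{ outside }P,\qquad u+u^*\leq v+v^*\ \text{ in }S.
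\]
\end{lem}

\begin{proof}
Let $m\in[0,1]$ be the supremum of $(u-v)_+$ over $I\times(0,\infty)$. We apply the weak maximum principle to three functions. Each is caloric, with initial value zero, in the set named.

\smallskip
\emph{Step 1: $u-v\leq m$ outside $P$.} Take $G_1=\Omega_{-\epsilon}\setminus\overline P$, which lies in $\Omega_\epsilon$ by \eqref{chord} and $K_\epsilon\subset S$. At a point $x\notin P\cup G_1$, either $u=0$ or $x\in I$. So the bound holds at all such points, including those of $\partial G_1$, and therefore in $G_1$.

\smallskip
\emph{Step 2: $u-v^*\leq m$ on $\overline P$.} Take $G_2=P\setminus K_{-\epsilon}$, whose reflection lies in $\Omega_\epsilon$. At a point $x\in\overline P\setminus G_2$, either $u=0$, or $x\in I$ and $v^*=v$. So the bound holds there, and therefore in $G_2$.

\smallskip
\emph{Step 3: $w:=u+u^*-v-v^*\leq m$ on $\overline S$.} Take $G_3=S\setminus(K_\epsilon\cup K_{-\epsilon})$. By symmetry it is enough to check the points $x\in\overline S\setminus G_3$ with $x_n\geq0$. If $x\in K_\epsilon$, then $u^*=0$, and $w\leq u-v^*\leq m$ by Step 2. Otherwise $x\in K_{-\epsilon}\cup\partial\Theta$ by \eqref{wall}. Then $u=0$, and $w\leq u^*-v^*\leq m$ by Step 1.

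\smallskip
On $I$ we have $w=2(u-v)$. Thus $2m\leq m$, so $m=0$, and Steps 1 and 3 are the two assertions.
\end{proof}

\begin{cor}\label{gain}
In the situation of Lemma \ref{key}, every measurable set $E\subset\Theta\setminus S$ satisfies
\[
H_{\Omega_\epsilon}(t)-H_{\Omega_{-\epsilon}}(t)\geq\int_E(v-u)(x,t)\,dx\qquad(t>0).
\]
\end{cor}

\begin{proof}
The left side is $\int_\Theta(v-u)$. We have $\int_S(v-u)=\frac12\int_S(v+v^*-u-u^*)\geq0$, and $v-u\geq0$ outside $S$.
\end{proof}

\section{Heat content monotonicity}

\begin{proof}[Proof of Theorem \ref{main}]
Write $s_1=s-\epsilon$ and $s_2=s+\epsilon$, so that $s,\epsilon>0$. Take
\[
\Theta=\{|x+sV|<r_2\},\qquad P=\Theta\cap\{x_n>0\},\qquad K=\{|x|\leq r_1\}.
\]
Then $P^*\subset\Theta$, the set $S=\Theta\cap\Theta^*$ contains $K$ and $K_\epsilon$, and $\Omega_{-\epsilon}$, $\Omega_\epsilon$ are translates of $\mathscr{A}_{s_1}$, $\mathscr{A}_{s_2}$.

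Let $G$ be the component of $\Omega_{-\epsilon}\cap\{x_n<0\}$ containing the open segment from $-(r_1+\epsilon)V$ to $-(r_2+s)V$. By \eqref{chord} and Lemma \ref{key}, $v-u$ is caloric and non-negative in $G$. At the first endpoint $u=0<v$, so $v-u>0$ in $G$ by the strong maximum principle. The second endpoint lies outside $\overline S$, because $s>0$. Hence the open set $E=G\setminus\overline S$ is non-empty, and Corollary \ref{gain} gives the strict inequality.
\end{proof}

We turn to the general result \cite[Thm.~3.1]{Li}. The sets called $\overline B$, $\Omega_+$, $\Omega_-$ and $\Omega_{--}$ there are our $K$, $P\setminus K$, $P^*\setminus K$ and $\Theta\setminus S$.

\begin{thm}[Li]\label{general}
In the setting of Section \ref{comparison}, suppose that $P\setminus K$ is connected and $S\neq\Theta$. For each $t>0$, the function $\epsilon\mapsto H_{\Omega_\epsilon}(t)$ has a positive derivative at $\epsilon=0$.
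\end{thm}

\begin{proof}
\emph{Step 1: the derivative exists.} Choose $\chi\in C_c^\infty(\Theta)$ equal to $1$ near $K$. For small $|\epsilon|$ put
\[
\delta_\epsilon(x,\tau)=u_0(x-\epsilon V,\tau)-u_0(x,\tau),\qquad U=u_0+\chi\delta_\epsilon.
\]
Then $U$ vanishes outside $\Omega_\epsilon$. In $\Omega_\epsilon$ it has initial value $1$ and satisfies
\[
(\partial_\tau-\Delta)U=f_\epsilon:=-2\nabla\chi\cdot\nabla\delta_\epsilon-\delta_\epsilon\Delta\chi.
\]
The source $f_\epsilon$ is supported in the compact set $\Sigma=\operatorname{supp}\nabla\chi\subset\Omega_0$. Since $u_0$ is smooth on $\Omega_0\times[0,\infty)$, the quotient $f_\epsilon/\epsilon$ converges uniformly on $\Sigma\times[0,t]$ as $\epsilon\to0$. Duhamel's formula reads
\[
(U-u_\epsilon)(x,\tau)=\int_0^\tau\!\!\int_\Sigma p_{\Omega_\epsilon}(x,y,\tau-\sigma)f_\epsilon(y,\sigma)\,dy\,d\sigma.
\]
Its right side is at most $\tau\sup|f_\epsilon|$ in modulus, so $u_\epsilon\to u_0$ uniformly on $\Sigma\times(0,t]$. Integrating it in $x$ at $\tau=t$ gives
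\[
H_{\Omega_\epsilon}(t)-H_{\Omega_0}(t)=\int\big(\chi(x+\epsilon V)-\chi(x)\big)u_0(x,t)\,dx-\int_0^t\!\!\int_\Sigma u_\epsilon(y,t-\sigma)f_\epsilon(y,\sigma)\,dy\,d\sigma.
\]
After division by $\epsilon$, both terms converge.

\smallskip
\emph{Step 2: a fixed region joining $K$ to $\Theta\setminus\overline S$.} Since $\Theta$ is connected and $S\neq\Theta$, there is a point $z\in\Theta\cap\partial S$. By \eqref{wall}, $z_n<0$ and $z^*\in\partial\Theta$. Let $D\subset\Omega_0\cap\{x_n<0\}$ be a ball centred at $z$. It meets the connected set $P^*\setminus K$. It also has points outside $\overline S$, because $D^*$ has points outside $\overline\Theta$.

Let $q$ be a point of $K$ at which $x_n$ is least. Join $q$ to $D\setminus\overline S$ by an arc through $D\cup(P^*\setminus K)$ and thicken it. This gives a smooth connected open set $T\subset\Omega_0\cap\{x_n<0\}$ with $\overline T\subset\Theta$, which agrees with $\mathbb{R}^n\setminus K$ near $q$ and contains a closed ball $Z$ disjoint from $\overline S$. For small $\epsilon>0$ we have $T\pm\epsilon V\subset\Omega_{\pm\epsilon}$ and $Z-\epsilon V\subset\Theta\setminus S$.

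\smallskip
\emph{Step 3: the derivative is positive.} Let $\phi$ be the first Dirichlet eigenfunction of $T$, scaled so that $0<\phi\leq1$, and let $\lambda$ be its eigenvalue. By the weak maximum principle,
\[
u_\epsilon(y+\epsilon V,\tau)\geq e^{-\lambda\tau}\phi(y)\qquad(y\in T,\ \tau>0).
\]
The function $\phi$ is smooth on $\overline T$, and its inner normal derivative is positive by Hopf's lemma \cite[\S6.4.2]{Evans}. The inner normal at $q$ is $-V$. So there are $c>0$ and a neighbourhood $\Gamma\subset\partial T$ of $q$ in $\partial K$ such that $\phi(x-2\epsilon V)\geq c\epsilon$ for $x\in\Gamma$ and all small $\epsilon>0$.

By \eqref{chord} and Lemma \ref{key}, $d(x,\tau):=(u_\epsilon-u_{-\epsilon})(x-\epsilon V,\tau)$ is caloric and non-negative in $T$. On $\Gamma\times(0,t]$ it satisfies
\[
d(x,\tau)=u_\epsilon(x-\epsilon V,\tau)\geq e^{-\lambda t}\phi(x-2\epsilon V)\geq ce^{-\lambda t}\epsilon.
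\]
Fix a smooth $\eta\not\equiv0$ on $\partial T$, supported in $\Gamma$, with $0\leq t\eta\leq ce^{-\lambda t}$. Let $h$ be caloric in $T$ with initial value $0$ and boundary values $\tau\eta(x)$. It does not depend on $\epsilon$, and the two maximum principles give $d(\cdot,t)\geq\epsilon h(\cdot,t)>0$ in $T$. Corollary \ref{gain} with $E=Z-\epsilon V$ now yields
\[
\frac{H_{\Omega_\epsilon}(t)-H_{\Omega_{-\epsilon}}(t)}{2\epsilon}\geq\frac12\int_Zh(x,t)\,dx>0.
\]
By Step 1, the left side tends to the derivative as $\epsilon\to0$.
\end{proof}

\begin{rmk}
The route through Savo's formula can also be freed from heat kernel inequalities. In \cite{Li} they enter the final proof only through the bound $u_0<u_0^*$ in $P\setminus K$. The function $u_0-u_0^*$ is caloric there with initial value zero, and at each boundary point either $u_0=0$ or $x=x^*$. So $u_0\leq u_0^*$ by the weak maximum principle. The strong principle makes this strict, since $u_0(z^*,t)=0<u_0(z,t)$ for the point $z$ of Step 2.
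\end{rmk}

\begin{thebibliography}{99}

\bibitem{AA} T. V. Anoop and K. Ashok Kumar, \emph{Domain variations of the first eigenvalue via a strict Faber--Krahn type inequality}, arXiv:2202.04033.

\bibitem{Betsakos} D. Betsakos, \emph{Equality cases in the symmetrization inequalities for Brownian transition functions and Dirichlet heat kernels}, Ann. Acad. Sci. Fenn. Math. 33 (2008), 413--427.

\bibitem{BrS} F. Brock and A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

\bibitem{BuS} A. Burchard and M. Schmuckenschl\"ager, \emph{Comparison theorems for exit times}, Geom. Funct. Anal. 11 (2001), 651--692.

\bibitem{Dareiotis} K. Dareiotis, \emph{Symmetrization of exterior parabolic problems and probabilistic interpretation}, Stoch. Partial Differ. Equ. Anal. Comput. 5 (2017), 38--52.

\bibitem{EH} A. El Soufi and E. M. Harrell, \emph{On the placement of an obstacle so as to optimize the Dirichlet heat trace}, SIAM J. Math. Anal. 48 (2016), 884--894.

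\bibitem{Evans} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2010.

\bibitem{HKK} E. M. Harrell, P. Kr\"oger and K. Kurata, \emph{On the placement of an obstacle or a well so as to optimize the fundamental eigenvalue}, SIAM J. Math. Anal. 33 (2001), 240--259.

\bibitem{Kesavan} S. Kesavan, \emph{On two functionals connected to the Laplacian in a class of doubly connected domains}, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 617--624.

\bibitem{Li} L. Li, \emph{On the placement of an obstacle so as to optimize the Dirichlet heat content}, arXiv:2106.12480.

\bibitem{RS} A. G. Ramm and P. N. Shivakumar, \emph{Inequalities for the minimal eigenvalue of the Laplacian in an annulus}, Math. Inequal. Appl. 1 (1998), 559--563.

\bibitem{Savo} A. Savo, \emph{On the heat content functional and its critical domains}, arXiv:2010.05860.

\end{thebibliography}

\end{document}
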